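\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\tc}{\xi_{\mathrm c}}
\newcommand{\tr}{\xi_{\mathrm r}}
\newcommand{\xr}{x_{\mathrm r}}
\newcommand{\Pir}{\Pi_{\mathrm r}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\mr}{\mathrm}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{\LARGE\bf Birth of the above-barrier reflected wave:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
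\maketitle

\begin{abstract}
A semiclassical wave packet passing above an analytic barrier sheds an exponentially small reflected wave. Betz, Joye and Teufel determined this wave to leading order, with $L^2$ error bounds that are uniform in time. We give a short and self-contained proof of their result. The late terms of the superadiabatic expansion, which are the main difficulty, are obtained from one linear recursive inequality, by comparison with the explicit solution for a single pole.

\medskip\noindent
MSC (2020): \underline{41A60}; 34E20, 81Q20.\\
Key words: Above barrier reflection, superadiabatic projections, optimal truncation.
\end{abstract}

\section{Introduction}

A classical particle on the line never turns back if its energy exceeds the maximum of the potential $V$. A quantum particle may do so, and for analytic $V$ the probability of this event is exponentially small in the semiclassical parameter $\eps$. To follow the reflection in time, one solves
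\[
\I\eps\partial_t\Psi=(-\eps^2\partial_x^2+V(x))\Psi
\]
by a wave packet
\[
\Psi(x,t)=\int_\Delta Q(E,\eps)\,\e^{-\I tE/\eps}\phi(x,E)\D E .
\]
Here $\Delta$ is an interval of energies above the barrier, $Q$ is a sharply peaked density, and $\phi$ is the solution of
\begin{equation}\label{stat}
-\eps^2\partial_x^2\phi=p^2\phi,\qquad p(x,E)=\sqrt{E-V(x)}>0,
\end{equation}
that comes in from $x=+\infty$.

Betz, Joye and Teufel \cite{BJT} used the optimal superadiabatic representation to split off from $\phi$ a right-moving part $\phi_{\mr{right}}$ that is exponentially small at every $x$. They then computed the corresponding part of $\Psi$. It appears near the point where a Stokes line meets the real axis, with a profile governed by the error function. Shortly afterwards it is a Gaussian that follows a classical trajectory. Our purpose is to prove these results, Theorems 4--6 of \cite{BJT}, by a short argument that uses only textbook analysis.

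There are two steps: to find $\phi_{\mr{right}}$, and to integrate it over the energy. The first is the hard one, since it requires the asymptotics of the superadiabatic coefficients at orders near $1/\eps$. The only earlier proof known to us is spread over several papers. A coupling function consisting of two conjugate poles is treated in \cite{BeTe1} through a doubly indexed recursion. General couplings are reduced to that case in \cite{BeTe2}, by means of a nonlinear recursion and a combinatorial lemma. In \cite{BJT} this analysis is carried over to (\ref{stat}), a diagonalizing transformation is constructed, and the transformed equation is integrated following \cite{BeTe3}.

We depart from this route in three places.
\begin{enumerate}
\item We compare the coefficients with the sum of two \emph{one-pole} solutions, each of which is a single power. The interaction of the two poles is less singular than the leading term, so it can be put into the remainder. Taken two steps at a time, the linear recursion is a second derivative plus a bounded perturbation, and one inequality, (\ref{key}), controls the remainder at all orders.
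\item We never diagonalize. The reflected part is a spectral projection of the exact solution, and we differentiate it directly.
\item The stationary error is a step function plus a term localized at the birth point. One $L^2$ bound for an oscillatory integral takes care of the step.
\end{enumerate}

Several ingredients are borrowed. The error function law and the superadiabatic bases are due to Berry \cite{Be1,Be2}, and the derivation of the universal prefactor from the late terms is due to Berry and Lim \cite{BeLi}. The linear recursion and the use of Euler's sine product are found in \cite{BeTe1,BJT}. Our seminorms are a pointwise version of the norms of \cite{BeTe2}, where their product rule and their relation to Darboux's principle are given. Proposition~\ref{late} is the counterpart of the late-term formula of that paper. The proof in \cite{BeTe2} is local, whereas ours uses the decay at infinity that a scattering problem provides. Rigorous error function laws in other settings are proved in \cite{CoKr,HaJo1}. For the scattering limit alone, see \cite{JoPf,Ra} in the stationary case and \cite{HaJo2,JoMa} for wave packets. None of these results is used below.

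Section~\ref{s2} defines $\phi_{\mr{right}}$ and states its asymptotics, Theorem~\ref{T1}. Section~\ref{s3} states the main results, Theorems~\ref{T2}--\ref{T4}, and compares them with the formulas printed in \cite{BJT}, which need three small corrections. Section~\ref{s4} deduces them from Theorem~\ref{T1}. Section~\ref{s5} constructs the superadiabatic projections. Section~\ref{s6} finds their late terms and proves Theorem~\ref{T1}.

\section{The stationary problem in the superadiabatic representation}\label{s2}

We write $\bk x=(1+|x|^2)^{1/2}$ and fix $\Delta=[E_1,E_2]$. The letters $C,c$ denote positive constants that are independent of $\eps,x,t,E$ and of all integer indices. Throughout, $\eps$ is sufficiently small.

\medskip\noindent
{\bf (V1)} $V$ is real, bounded and analytic on $\R$, and $\sup V<E_1$.

\medskip\noindent
The natural variable and the coupling function are
\[
\xi(x,E)=2\int_0^xp(y,E)\D y,\qquad w=\frac{\partial_\xi p}{p}=-\frac{V'}{4p^3}.
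\]
We regard $w$ as a function of $\xi$ and assume the following for $E\in\Delta$.

\medskip\noindent
{\bf (V2)} There are $\zeta_\pm=\tr\pm\I\tc$ with $\tc>0$, and $r_0>0$, such that $w$ continues holomorphically to the strip $|\mr{Im}\,\xi|<\tc+r_0$, cut vertically from $\zeta_\pm$ to its boundary. The point $\zeta_+$ is the image under $x\mapsto\xi$ of a complex point $z_{\mr c}$, near which
\[
p(z)=(z-z_{\mr c})^\beta p_0(z),\qquad \beta>-1,\quad\beta\ne0,
\]
with $p_0$ holomorphic and non-vanishing.

\smallskip\noindent
{\bf (V3)} $\beta$ is independent of $E$, and $\tr,\tc\in C^3(\Delta)$.

\smallskip\noindent
{\bf (V4)} For some $\nu>0$, we have $w=\Or(\bk\xi^{-3/2-\nu})$ on the cut strip, outside any neighbourhood of $\zeta_\pm$.

\medskip\noindent
These are the hypotheses of \cite{BJT} written in the variable $\xi$. The cut strip expresses the requirement that $z_{\mr c}$ and $\bar z_{\mr c}$ are the critical points nearest to $\R$ in that variable, all others being farther away by a fixed amount. As there, bounds and neighbourhoods are understood to be uniform in $E$. We may take $\nu\le1/2$, and we put
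\[
\gamma=\frac\beta{1+\beta},\qquad
\kappa=-2\I\sin\frac{\pi\gamma}2,\qquad
\mu=\min\Big\{\frac12,\frac1{1+\beta}\Big\}.
\]

Define $U=(U_1,U_2)^{\mathsf T}$ by $\phi=p^{-1/2}(U_1+U_2)$ and $\I\eps\partial_x\phi=p^{1/2}(U_1-U_2)$. With a prime for $\partial_\xi$, equation (\ref{stat}) becomes
\begin{equation}\label{sys}
U'=AU,\qquad A=-\frac{\I}{2\eps}\sigma_3+\frac w2\sigma_1,
\end{equation}
where $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Since $w$ is integrable, there is exactly one solution with
\begin{equation}\label{bc}
\e^{\I\xi/2\eps}U_1\to1,\qquad U_2\to0\qquad(\xi\to-\infty).
\end{equation}
From now on $U$ and $\phi$ refer to this solution.

We shall see in Proposition~\ref{rec} that there is a unique formal series $\Pi=\sum_{j\ge0}\eps^j\Pi_j(\xi)$ with
\begin{equation}\label{formal}
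\Pi_0=\mr{diag}(1,0),\qquad\Pi^2=\Pi,\qquad\Pi'=[A,\Pi].
\end{equation}
The optimal superadiabatic projection is $\Pi^{(n)}=\sum_{j\le n}\eps^j\Pi_j$, where $n$ is the even integer with
\begin{equation}\label{ndef}
\tc/\eps-1\le n<\tc/\eps+1 .
\end{equation}
It differs from $\Pi_0$ by $\Or(\eps)$, see (\ref{close}), so it has one eigenvalue near $1$ and one near $0$.

\begin{definition}
Let $\Pir$ be the spectral projection of $\Pi^{(n)}$ for the eigenvalue near $0$, and let $W=\Pir U$. The reflected part of $\phi$ is
\[
\phi_{\mr{right}}=p^{-1/2}(W_1+W_2).
\]
\end{definition}

In \cite{BJT} the solution is expanded in eigenvectors of $\Pi^{(n)}$ and the second summand is kept, which gives the same function. Let $\xr(E)$ be the real point with $\xi(\xr,E)=\tr$, and put
\[
a(x,E)=\frac{\xi(x,E)-\tr(E)}{\sqrt{2\tc(E)}},\qquad
\erf(s)=\frac1{\sqrt\pi}\int_{-\infty}^s\e^{-y^2}\D y .
\]

\begin{theorem}\label{T1}
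Assume {\rm(V1)--(V4)}. Then
\[
\phi_{\mr{right}}=\frac{\e^{-\tc/\eps}\,\e^{\I(\xi/2-\tr)/\eps}}{\sqrt p}
\Big(\kappa\erf\Big(\frac a{\sqrt\eps}\Big)+r_\infty(E)1_{\{x>\xr(E)\}}+r(x,E)\Big),
\]
where, for all $x\in\R$ and $E\in\Delta$,
\[
|r_\infty(E)|\le C\eps^\mu,\qquad
|r(x,E)|\le C\eps^\mu\Big\langle\frac{x-\xr(E)}{\sqrt\eps}\Big\rangle^{-1/2-\nu}.
\]
\end{theorem}

\section{The reflected wave packet}\label{s3}

We take $Q(E,\eps)=P(E,\eps)\,\e^{-(G(E)+\I J(E))/\eps}$, subject to the following conditions.

\medskip\noindent
{\bf (C1)} $G\in C^3(\Delta)$ is real, and $M=G+\tc$ attains its minimum at a single point $E^*$. This point is interior and $M''(E^*)>0$.

\smallskip\noindent
{\bf (C2)} $J\in C^3(\Delta)$ is real.

\smallskip\noindent
{\bf (C3)} $P(\cdot,\eps)$ is bounded in $C^1(\Delta)$, uniformly in $\eps$.

\medskip\noindent
The reflected wave is
\[
\chi(x,t)=\int_\Delta Q(E,\eps)\,\e^{-\I tE/\eps}\phi_{\mr{right}}(x,E)\D E .
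\]
Put
\[
S(E,x,t)=Et+J(E)+\tr(E)-\tfrac12\xi(x,E).
\]
In this section and the next, primes on $M,S,a$ are $E$-derivatives, a star means evaluation at $E^*$, and $\|\cdot\|$ is the norm of $L^2(\mr dx)$. The birth point is $x^*=\xr(E^*)$, and the natural size of $\chi$ is
\[
\cN=\eps^{3/4}\e^{-M^*/\eps}.
\]

Fix $0<\delta<1/2$ and $C_0>0$, and let $\ell=C_0\eps^{1/2-\delta}$. Let $\mathcal E(x,E)$ equal $\erf(a/\sqrt\eps)$ for $|x-x^*|<\ell$, and $1_{\{x>x^*\}}$ otherwise. Define
\[
\chi_{\mr{eff}}(x,t)=\kappa\int_\Delta P\,p^{-1/2}\,\e^{-(M+\I S)/\eps}\,\mathcal E\D E .
\]

\begin{theorem}\label{T2}
Assume {\rm(V1)--(V4)} and {\rm(C1)--(C3)}. Then $\|\chi-\chi_{\mr{eff}}\|\le C\eps^\mu\cN$ for all $t\in\R$.
\end{theorem}

The explicit formulas are built from the Gaussian integral
\begin{equation}\label{G}
\cG(D,Z)=\int_\R\e^{-Dy^2/2-\I Zy}\D y=\sqrt{\frac{2\pi}D}\,\e^{-Z^2/2D},\qquad\mr{Re}\,D>0 .
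\end{equation}
Note that $S''$ does not depend on $t$, and set
\begin{gather*}
D(x)=M''(E^*)+\I S''(E^*,x,t),\qquad Z(x,t)=S'(E^*,x,t)/\sqrt\eps,\\
\mathcal A(x,t)=\kappa P^*\sqrt\eps\,\e^{-(M^*+\I S^*(x,t))/\eps}.
\end{gather*}
Near the birth point and at moderate distances from it we use, respectively,
\begin{align*}
\chi_{\mr{near}}&=\frac{\mathcal A}{\sqrt{p^*(x)}}\int_\R
\erf\Big(\frac{a(x,E^*)}{\sqrt\eps}+a'(x,E^*)y\Big)\e^{-Dy^2/2-\I Zy}\D y,\\
\chi_{\mr{mod}}&=\frac{\mathcal A}{\sqrt{p^*(x)}}\,\cG\big(D(x),Z(x,t)\big).
\end{align*}
At large distances we need more decay.

\medskip\noindent
{\bf (V4)$_m$} Condition (V4) holds, and $|V'(x)|\le Cx^{-m-5/2}$ for large $x>0$.

\medskip\noindent
With $E=k^2+V(\infty)$, $k>0$, let
\begin{gather*}
\omega(E)=\int_0^\infty(p(y,E)-k)\D y,\qquad\Theta(k)=\omega(E)-J(E)-\tr(E),\\
D_\infty=4k^{*2}M''(E^*)+\I\big(2t-\Theta''(k^*)\big),
\end{gather*}
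where primes on $\Theta$ are $k$-derivatives, and define
\[
\chi_{\mr{far}}=2\kappa P^*\sqrt{\eps k^*}\,\e^{-M^*/\eps}\,\e^{\I(k^*x+\Theta(k^*)-E^*t)/\eps}\,
\cG\Big(D_\infty,\frac{x-2k^*t+\Theta'(k^*)}{\sqrt\eps}\Big).
\]

\begin{theorem}\label{T3}
Assume {\rm(V1)--(V4)$_m$} with $m>15/2$, and {\rm(C1)--(C3)}. Let $5/(4m)<\lambda<1/6$, $C_1>0$ and $L=C_1\eps^{-\lambda}$, and put
\[
\chi_{\mr{expl}}=\begin{cases}
0&\text{if }x-x^*\le-\ell,\\
\chi_{\mr{near}}&\text{if }|x-x^*|<\ell,\\
\chi_{\mr{mod}}&\text{if }\ell\le x-x^*<L,\\
\chi_{\mr{far}}&\text{if }L\le x-x^*.
\end{cases}
\]
Then $\|\chi-\chi_{\mr{expl}}\|\le C\eps^{\delta_0}\cN$ for all $t\in\R$, where
\[
\delta_0=\min\{\mu,\ \tfrac14-\tfrac32\lambda,\ m\lambda-\tfrac54\}>0 .
\]
\end{theorem}

Since $\partial_xS'=-1/(2p)$, the equation $S'(E^*,q_t,t)=0$ has a unique solution $q_t$. It is a classical trajectory: $\dot q_t=2p^*(q_t)$. Let
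\[
\chi_{\mr{gauss}}=\frac{\mathcal A(x,t)}{\sqrt{p^*(q_t)}}\,
\cG\Big(D(q_t),-\frac{x-q_t}{2\sqrt\eps\,p^*(q_t)}\Big).
\]

\begin{theorem}\label{T4}
Under the assumptions of Theorem~\ref{T3} there is $\delta_1>0$ such that
\begin{enumerate}
\item[\rm(i)] $\|\chi-\chi_{\mr{gauss}}\|\le C\eps^{\delta_1}\cN$ whenever $\eps^{1/2-\delta}<q_t-x^*<\eps^{-\lambda}$;
\item[\rm(ii)] $\|\chi-\chi_{\mr{far}}\|\le C\eps^{\delta_1}\cN$ whenever $q_t-x^*\ge\eps^{-\lambda}$.
\end{enumerate}
\end{theorem}

Integrating the square of (\ref{G}) in modulus gives
\begin{equation}\label{norms}
\|\chi_{\mr{gauss}}\|=\|\chi_{\mr{far}}\|=2\pi^{3/4}|\kappa P^*|\,M''(E^*)^{-1/4}\,\cN .
\end{equation}

\begin{corollary}
Whenever $q_t-x^*>\eps^{1/2-\delta}$, the norm of $\chi$ equals {\rm(\ref{norms})} up to $\Or(\eps^{\delta_1}\cN)$. If $|\kappa P^*|\ge c$, the errors above are thus smaller than $\|\chi\|$ by a power of $\eps$.
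\end{corollary}

\begin{remark}
Theorems \ref{T2}--\ref{T4} are Theorems 4--6 of \cite{BJT}, with weaker decay assumptions. There the first requires (V4)$_m$ with $m>6$, and the others are proved for $m>10$ and $\lambda<1/8$. Also, $\chi_{\mr{eff}}$ is written there with the amplitude of a superadiabatic eigenvector in place of $p^{-1/2}$. By (\ref{close}) and Lemma~\ref{L2}(i), this changes $\chi_{\mr{eff}}$ only by $\Or(\eps^{3/4}\cN)$. The three corrections are the following.

(a) The constant $\kappa$ contains a factor $-\I$ that is absent in \cite{BJT}. As a check, the first Born term of (\ref{sys}) is $\frac12\int w\,\e^{-\I\xi/\eps}\D\xi\sim-\I\pi\gamma\,\e^{-\I\zeta_-/\eps}$. For a simple turning point, $\kappa=-\I$ is the classical value \cite{PoKh}.

(b) We keep $P^*=P(E^*,\eps)$. Replacing it by $P(E^*,0)$ preserves a power rate only if $P(E^*,\eps)$ converges at a power rate.

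(c) Theorem 6 of \cite{BJT} is stated with $|q_t-x^*|$. The absolute value has to be removed, since before the birth time $\chi_{\mr{gauss}}$ is concentrated where $\chi_{\mr{expl}}$ vanishes.

Finally, $\mu=1/2$ for $\beta\le1$, which includes simple turning points. For $\beta>1$ our rate reflects the exponent $1/(1+\beta)$ in (\ref{local}), which \cite{BJT} take to be $1$. Their Theorems 4--6 assert only some positive power of $\eps$, so they are not affected.
\end{remark}

\section{Analysis of the energy integral}\label{s4}

Here we deduce Theorems \ref{T2}--\ref{T4} from Theorem~\ref{T1}. Multiplying $Q$ by $\e^{M^*/\eps}$, we may assume $M^*=0$. Then $\cN=\eps^{3/4}$, and $M(E)\ge c(E-E^*)^2$ on $\Delta$. For a bounded measurable function $f(x,E)$ let
\[
I[f](x,t)=\int_\Delta P\,p^{-1/2}\,\e^{-(M+\I S)/\eps}f\D E .
\]

\begin{lemma}\label{L2}
The following bounds hold uniformly in $t$.
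\begin{enumerate}
\item[\rm(i)] $\|I[f]\|\le C\int_\Delta\e^{-c(E-E^*)^2/\eps}\|f(\cdot,E)\|\D E$.
\item[\rm(ii)] If $f$ does not depend on $x$, then $\|I[f]\|\le C\eps^{3/4}\sup|f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Minkowski's inequality. For (ii), choose a real $\varphi\in C_c^\infty((\sup V,\infty))$ equal to $1$ on $\Delta$, and let
\[
Tg(x)=\int\varphi(E)\,p^{-1/2}\e^{\I\xi(x,E)/2\eps}g(E)\D E .
\]
Then $I[f]=Tg$ for a function $g$ with $\|g\|_{L^2(\mr dE)}\le C\eps^{1/4}\sup|f|$. The kernel of $TT^*$ is an integral over $E$ with a smooth compactly supported amplitude and phase $\Phi/\eps$, where $\Phi=\int_y^xp(z,E)\D z$. We have $|\partial_E\Phi|\ge c|x-y|$ and $|\partial_E^2\Phi|+|\partial_E^3\Phi|\le C|x-y|$. Two integrations by parts bound the kernel by $C(1+|x-y|/\eps)^{-2}$. Schur's test gives $\|T\|^2\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
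By Theorem~\ref{T1},
\begin{align*}
\chi-\chi_{\mr{eff}}={}&1_{\{x>x^*\}}I[r_\infty]
+I\big[r+r_\infty(1_{\{x>\xr(E)\}}-1_{\{x>x^*\}})\big]\\
&+\kappa I\big[\erf(a/\sqrt\eps)-\mathcal E\big].
\end{align*}
The first term has norm $\Or(\eps^{3/4+\mu})$ by Lemma~\ref{L2}(ii). As $\xr$ is $C^1$, the amplitude in the second term has $L^2(\mr dx)$ norm at most $C\eps^\mu(\eps^{1/4}+|E-E^*|^{1/2})$. Lemma~\ref{L2}(i) gives $\Or(\eps^{3/4+\mu})$ again.

The amplitude in the third term has bounded norm and is supported in $|x-x^*|\ge\ell$. If $|\xr(E)-x^*|\le\ell/2$, it is at most $\e^{-c(x-x^*)^2/\eps}$ there, so its norm is $\Or(\eps^\infty)$. Otherwise $|E-E^*|\ge c\ell$, and the weight in Lemma~\ref{L2}(i) is $\Or(\eps^\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
It suffices to compare $\chi_{\mr{expl}}$ with $\chi_{\mr{eff}}$. Both vanish for $x-x^*\le-\ell$.

For $-\ell<x-x^*<L$, substitute $E=E^*+\sqrt\eps\,y$. Replace $Pp^{-1/2}$, $a$ and $M+\I S$ by their Taylor polynomials at $E^*$ of degrees $0$, $1$ and $2$, respectively. The remainders do not involve $t$, and $|a''|+|S'''|\le C\bk x$. The old and the new exponential both have modulus at most $\e^{-cy^2}$. Since $\erf$ is Lipschitz and
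\begin{equation}\label{exp}
|\e^{z_1}-\e^{z_2}|\le|z_1-z_2|\max\{|\e^{z_1}|,|\e^{z_2}|\},
\end{equation}
the integrand changes by at most $C\sqrt\eps\,\bk x\bk y^3\e^{-cy^2}$. Extending the $y$-integral to $\R$ costs $\Or(\e^{-c/\eps})$ and produces $\chi_{\mr{near}}$ or $\chi_{\mr{mod}}$. The pointwise error is thus $\Or(\eps\bk x)$, and its norm on this region is $\Or(\eps^{1-3\lambda/2})$.

For $x-x^*\ge L$ we have $\chi_{\mr{eff}}=I[\kappa]$. By (V4)$_m$,
\[
p=k+\Or(x^{-m-3/2}),\qquad\tfrac12\xi=kx+\omega+\Or(x^{-m-1/2}).
\]
Dropping these remainders changes the amplitude by $\Or(\eps^{-1}x^{-m-1/2})$. By Lemma~\ref{L2}(i), the cost in norm is $\Or(\eps^{m\lambda-1/2})$. What remains is
\[
\int F(k)\,\e^{\I(kx-E(k)t)/\eps}\D k,\qquad
F=2\kappa\sqrt k\,P\,\e^{(-M+\I\Theta)/\eps}\,1_{\{E(k)\in\Delta\}} .
\]
Put $k=k^*+\sqrt\eps\,y$, freeze $\sqrt kP$ at $k^*$, expand $M$ and $\Theta$ to second order in $k$, and remove the indicator. As before, $F$ changes by at most $C\sqrt\eps\,\bk y^3\e^{-cy^2}$, which is $\Or(\eps^{3/4})$ in $L^2(\mr dk)$. By Plancherel's theorem the integral changes by $\Or(\eps^{5/4})$ in norm, for every $t$. Since $E(k)$ is quadratic in $k$, the new integral is Gaussian, and (\ref{G}) shows that it equals $\chi_{\mr{far}}$.
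\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We have $\bk{q_t}\asymp\bk t$, $|D(x)|\le C\bk x$ and
\begin{equation}\label{Z}
Z(x,t)=-\frac1{2\sqrt\eps}\int_{q_t}^x\frac{\mr dy}{p^*(y)} .
\end{equation}
Hence (\ref{G}) gives
\begin{equation}\label{modtail}
|\chi_{\mr{mod}}|\le C\exp\Big(-c\,\frac{(x-q_t)^2}{\eps\bk x^2}\Big).
\end{equation}
Moreover, $|\chi_{\mr{gauss}}|^2$ and $|\chi_{\mr{far}}|^2$ are bounded multiples of normal probability densities. Their means are $q_t$ and $2k^*t-\Theta'(k^*)$, and their standard deviations are $\Or(\sqrt\eps\,\bk t)$.

Apply Theorem~\ref{T3} with $\ell=\frac12\eps^{1/2-\delta}$ and $L=\eps^{-\lambda'}$. We choose $\lambda<\lambda'<1/6$ in case (i), and $5/(4m)<\lambda'<\lambda$ in case (ii). In both cases $q_t>x^*+2\ell$, so $|Z|\ge c\eps^{-\delta}$ for $|x-x^*|<\ell$. One integration by parts in $y$ gives $|\chi_{\mr{near}}|\le C\eps^{1/2+\delta}$ there. This piece of $\chi_{\mr{expl}}$ therefore has norm $\Or(\eps^{3/4+\delta/2})$.

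In case (ii), $q_t\asymp t\ge c\eps^{-\lambda}\gg L$. By (\ref{modtail}), $\chi_{\mr{mod}}$ is $\Or(\eps^\infty)$ on its region. The half line $x<x^*+L$ lies at least $c\eps^{-1/2}$ standard deviations from the centre of $\chi_{\mr{far}}$. This proves (ii).

In case (i), $\bk t\le C\eps^{-\lambda}\ll L$ and $q_t-x^*\ge c\eps^{1/2-\delta}\bk t$. So the half lines $x<x^*+\ell$ and $x\ge x^*+L$ lie at least $c\eps^{-\delta}$ standard deviations from the centre of $\chi_{\mr{gauss}}$. The second one is also that far from the centre of $\chi_{\mr{far}}$. These tails contribute $\Or(\eps^\infty)$.

It remains to compare $\chi_{\mr{mod}}$ with $\chi_{\mr{gauss}}$ for $\ell\le x-x^*<L$. Where $|x-q_t|>\eps^{1/3}$, both are $\Or(\eps^\infty)$, because $\eps^{1/3}/(\sqrt\eps L)=\eps^{\lambda'-1/6}$. Where $|x-q_t|\le\eps^{1/3}$, replacing $x$ by $q_t$ in $p^*$ and $D$ changes them by $\Or(\eps^{1/3})$, and linearizing (\ref{Z}) changes $Z$ by $\Or(\eps^{1/6})$. The integral in (\ref{G}) shows that $\cG$ is bounded and Lipschitz when $\mr{Re}\,D$ is fixed. Thus the difference is $\Or(\eps^{2/3})$ pointwise and $\Or(\eps^{5/6})$ in norm.
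\end{proof}

\section{Superadiabatic projections}\label{s5}

From now on $E$ is fixed and primes are $\xi$-derivatives. We translate $\xi$ so that $\tr=0$. In view of (\ref{bc}), this accounts exactly for the factor $\e^{-\I\tr/\eps}$ in Theorem~\ref{T1}. Let
\[
h(\xi)=\bk\xi^{-3/2-\nu}.
\]
By (V4) and Cauchy's inequality, $w$ and each of its derivatives are $\Or(h)$ on $\R$.

\begin{proposition}\label{rec}
Put $u_0=0$ and $v_0=-1/2$, and define
\begin{equation}\label{uv}
u_{j+1}=u_j'-wv_j\quad(j\ge0),\qquad
v_j(\xi)=\begin{cases}\int_{-\infty}^\xi wu_j&j\ge2\text{ even},\\0&j\text{ odd}.\end{cases}
\end{equation}
Then $v_j(\pm\infty)=0$ for $j\ge1$, and the unique solution of {\rm(\ref{formal})} is given by
\begin{equation}\label{Pij}
\Pi_j=\I^j\begin{pmatrix}-v_j&u_j\\(-1)^{j+1}u_j&v_j\end{pmatrix},\qquad j\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
The differential equation in (\ref{formal}) reads
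\begin{equation}\label{order}
\Pi_j'=\tfrac w2[\sigma_1,\Pi_j]-\tfrac\I2[\sigma_3,\Pi_{j+1}].
\end{equation}
It fixes the off-diagonal part of $\Pi_{j+1}$, and $\Pi^2=\Pi$ fixes the diagonal part. This proves uniqueness.

By induction, each $u_j$ and its derivatives are $\Or(h)$ and each $v_j$ is bounded, so (\ref{uv}) makes sense. For $j=0$ the matrix in (\ref{Pij}) equals $\Pi_0-\frac12$. When (\ref{Pij}) is inserted into (\ref{order}), the four entries reduce to (\ref{uv}).

The series $\Pi-\frac12$ is traceless, so its square is scalar. The derivative of this square is $[A,(\Pi-\frac12)^2]=0$. The square therefore equals its value $\frac14$ at $-\infty$, which means $\Pi^2=\Pi$. At order $\eps^j$, this identity expresses $v_j$ as a quadratic form in the $u_l,v_l$ with $1\le l<j$. By induction, $v_j(+\infty)=0$.
\end{proof}

\begin{proposition}\label{evol}
Let $n$ be even and suppose that
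\begin{equation}\label{close}
|\Pi^{(n)}-\Pi_0|\le C\eps h .
\end{equation}
Then $W=\Pir U$ satisfies $|W_1|\le C\eps h|W_2|$, $W_2(-\infty)=0$ and
\begin{equation}\label{Weq}
\big(\e^{-\I\xi/2\eps}W_2\big)'=(\I\eps)^nu_{n+1}\big(\e^{-\I\xi/\eps}+\Or(\eps)\big)+\Or(\eps h|W_2|).
\end{equation}
\end{proposition}

\begin{proof}
The functions $b_1=\e^{\I\xi/2\eps}U_1$ and $b_2=\e^{-\I\xi/2\eps}U_2$ satisfy
\[
b_1'=\tfrac w2\e^{\I\xi/\eps}b_2,\qquad b_2'=\tfrac w2\e^{-\I\xi/\eps}b_1 .
\]
They are bounded by Gronwall's inequality. An integration by parts in the second equation gives $b_2=\Or(\eps)$, and then the first gives $b_1=1+\Or(\eps)$.

Let $N=\Pi^{(n)}-\frac12=\frac12\sigma_3+\Or(\eps h)$. It is traceless, with eigenvalues $\pm\rho$, where $\rho=\frac12+\Or(\eps h)$. Thus
\[
\Pir=\frac12-\frac N{2\rho}=\mr{diag}(0,1)+\Or(\eps h).
\]
Together with (\ref{bc}) this gives $W_2(-\infty)=0$. The first row of $W=\Pir W$ gives $|W_1|\le C\eps h|W_2|$.

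Summing (\ref{order}), we find
\[
K:=N'-[A,N]=-\tfrac\I2\eps^n[\sigma_3,\Pi_{n+1}]
=(\I\eps)^nu_{n+1}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Differentiating $N^2=\rho^2$ gives $2\rho\rho'=NK+KN$. This is $\Or(\eps|K|)$, since $K$ anticommutes with $\sigma_3$. Hence $\Pir'-[A,\Pir]=-K+\Or(\eps|K|)$, and
\[
W'=AW+(\Pir'-[A,\Pir])U=AW-KU+\Or(\eps|K|).
\]
The second row of this equation is (\ref{Weq}).
\end{proof}

\section{Late terms and optimal truncation}\label{s6}

Let $f_\pm(\xi)=(\xi-\zeta_\pm)^{-1}$, where now $\zeta_\pm=\pm\I\tc$. For real $\xi$ put
\[
d(\xi)=\min\{|\xi-\zeta_+|,\ \tc+r_0/2\}.
\]
This function is even, nondecreasing in $|\xi|$, and bounded above and below by positive constants. The open discs with centre $\xi$ and radius $d(\xi)$ lie in the cut strip; we call their union $\Omega$. The aim of this section is the following result.

\begin{proposition}\label{late}
We have $|u_j|+|v_j|\le C(j-1)!\,\tc^{-j}h$ for all $j\ge1$. For even $j\ge2$,
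\begin{equation}\label{lateeq}
\Big|u_{j+1}-\frac{\sin(\pi\gamma/2)}\pi\,j!\,\big(f_+^{j+1}+f_-^{j+1}\big)\Big|
\le C\,\frac{j!}{j^\mu}\,\frac h{d^{\,j+1}} .
\end{equation}
\end{proposition}

For $\alpha>0$ write $(\alpha)_l=\Gamma(\alpha+l)/\Gamma(\alpha)$. Adapting \cite{BeTe2}, we associate with a smooth function $F$ the function
\[
[F]_\alpha(\xi)=\sup_{l\ge0}\frac{|F^{(l)}(\xi)|\,d(\xi)^{\alpha+l}}{(\alpha)_l}.
\]
Then, pointwise on $\R$,
\begin{equation}\label{rules}
[F']_{\alpha+1}\le\alpha[F]_\alpha,\qquad
[F_1F_2]_{\alpha_1+\alpha_2}\le[F_1]_{\alpha_1}[F_2]_{\alpha_2},\qquad
[f_\pm]_1\le1 .
\end{equation}
The first and third rules are immediate. The second follows from Leibniz' formula and the Vandermonde identity $\sum_i\binom li(\alpha_1)_i(\alpha_2)_{l-i}=(\alpha_1+\alpha_2)_l$.

\begin{lemma}\label{darboux}
The functions
\[
[w]_1,\quad[w']_2,\quad[(w-\gamma f_+-\gamma f_-)']_{2-\mu},\quad[(w-\gamma f_\pm)f_\pm]_{2-\mu}
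\]
are all bounded by $Ch$.
\end{lemma}

\begin{proof}
By (V2), $\xi-\zeta_+$ equals $(z-z_{\mr c})^{1+\beta}$ times a non-vanishing holomorphic function of $z$. So $\tau=(\xi-\zeta_+)^{1/(1+\beta)}$ is a holomorphic coordinate at $z_{\mr c}$, and $p$ equals $\tau^\beta$ times a non-vanishing holomorphic function of $\tau$. Taking the logarithmic derivative gives, near $\zeta_+$,
\begin{equation}\label{local}
w(\xi)=\frac{\gamma+g\big((\xi-\zeta_+)^{1/(1+\beta)}\big)}{\xi-\zeta_+},
\qquad g\text{ holomorphic},\quad g(0)=0 .
\end{equation}
Hence $w-\gamma f_+=\Or(|\xi-\zeta_+|^{\mu-1})$ and $(w-\gamma f_+)'=\Or(|\xi-\zeta_+|^{\mu-2})$. By reflection the same holds at $\zeta_-$. Decreasing $r_0$, we may assume that the cuts lie well inside the neighbourhoods where this applies. In the rest of $\Omega$, (V4) and Cauchy's inequality bound both $w$ and $w'$ by $C\bk\xi^{-3/2-\nu}$.

Recall that $\nu\le1/2$. It follows that each expression $[F]_\alpha$ in the lemma, other than the first, has $\alpha>1$ and
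\[
|F(z)|\le C\bk z^{-3/2-\nu}\big(1+|z-\zeta_+|^{-\alpha}+|z-\zeta_-|^{-\alpha}\big),\qquad z\in\Omega .
\]
Apply Cauchy's formula for $F^{(l)}(\xi)$ on the circle with centre $\xi$ and radius $R=d(\xi)(l+1)/(l+2)$. Here $R^{-l}\le\e\,d^{-l}$. On this circle
\[
|z-\zeta_\pm|\ge c\big((l+1)^{-1}+|\vartheta|\big),
\]
where $\vartheta\in[-\pi,\pi]$ is the angle measured from the direction of $\zeta_\pm$. Since $\alpha>1$, the mean of $|F|$ over the circle is at most $Ch(\xi)(l+1)^{\alpha-1}$. Thus
\[
|F^{(l)}(\xi)|\le Ch\,l!\,(l+1)^{\alpha-1}d^{-l}\le Ch\,(\alpha)_l\,d^{-\alpha-l}.
\]
Finally, $[w]_1\le Ch$ follows from $|w|\le Ch$ and $[w']_2\le Ch$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{late}]
Let $j\ge2$ be even. By (\ref{uv}),
\begin{equation}\label{two}
u_2=\tfrac12w',\qquad v_j'=wu_j,\qquad u_{j+2}=u_j''-(wv_j)' .
\end{equation}
If $w$ is replaced by the single pole $\gamma f_\pm$, then $f_\pm'=-f_\pm^2$ shows that (\ref{two}) is solved by
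\[
u_j^\pm=-c_j\,(j-1)!\,f_\pm^j,\qquad v_j^\pm=-\frac\gamma j\,u_j^\pm,
\]
where $c_2=\gamma/2$ and $c_{j+2}=(1-\gamma^2/j^2)c_j$. By Euler's product for the sine,
\begin{equation}\label{euler}
c_j=\frac{\sin(\pi\gamma/2)}\pi+\Or(1/j).
\end{equation}

Now put
\[
e_j=u_j-u_j^+-u_j^-,\qquad\eta_j=v_j-v_j^+-v_j^-,\qquad s_j=\sum_\pm(w-\gamma f_\pm)u_j^\pm .
\]
Subtracting the two one-pole recursions from (\ref{two}) gives
\begin{equation}\label{err}
\eta_j'=we_j+s_j,\qquad e_{j+2}=e_j''-(w\eta_j)'+\frac\gamma j\,s_j' .
\end{equation}
Write $\alpha=j-\mu>1$, and let $B_j=\sup_\R[e_j]_\alpha/h$. Lemma~\ref{darboux} gives $B_2\le C$. The source $s_j$ is a sum of two terms $-c_j(j-1)!\,(w-\gamma f_\pm)f_\pm\cdot f_\pm^{j-1}$, so the lemma and (\ref{rules}) also give
\[
[s_j]_{\alpha+1}\le C(j-1)!\,h .
\]
With $X=B_j+(j-1)!$, the first equation in (\ref{err}) yields $[\eta_j']_{\alpha+1}\le CXh$.

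We claim that
\begin{equation}\label{eta}
[\eta_j]_\alpha\le CX .
\end{equation}
For derivatives of order $l\ge1$ this follows from $(\alpha+1)_{l-1}\le(\alpha)_l$. For $l=0$, recall that $\eta_j$ vanishes at both infinities, and integrate from the nearer one. As $d$ is monotone in $|\xi|$, we get $|\eta_j(\xi)|\le CXd(\xi)^{-\alpha-1}\int h$. This proves (\ref{eta}). Consequently,
\[
[(w\eta_j)']_{\alpha+2}\le[w']_2[\eta_j]_\alpha+[w]_1[\eta_j']_{\alpha+1}\le CXh .
\]
The second equation in (\ref{err}) and the first rule in (\ref{rules}) now give
\begin{equation}\label{key}
B_{j+2}\le\big(\alpha(\alpha+1)+C\big)B_j+C(j-1)! .
\end{equation}
Divide by $\Gamma(\alpha+2)=\alpha(\alpha+1)\Gamma(\alpha)$. For $\hat B_j=B_j/\Gamma(j-\mu)$ we obtain
\[
\hat B_{j+2}\le(1+Cj^{-2})\hat B_j+Cj^{\mu-2}.
\]
Both $j^{-2}$ and $j^{\mu-2}$ are summable, so $B_j\le C\,\Gamma(j-\mu)$.

It remains to collect the consequences. For $l\ge2$ we have
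\[
|f_\pm|^l\le(d|f_\pm|)^2d^{-l}\le Ch\,d^{-l}.
\]
The bound on $B_j$ and (\ref{eta}) therefore give $|u_j|\le C(j-1)!\,h\,d^{-j}$ and $|v_j|\le C(j-1)!\,d^{-j}$ for even $j$. In the identity
\[
u_{j+1}=c_j\,j!\,(f_+^{j+1}+f_-^{j+1})+e_j'-wv_j,
\]
the last two terms are thus at most $C\,\Gamma(j+1-\mu)\,h\,d^{-j-1}$. With (\ref{euler}) this proves (\ref{lateeq}). Since $d\ge\tc$ and $u_1=w/2$, the stated bound on $u_j$ follows for all $j\ge1$. The bound on $v_j$ follows by integrating $v_j'=wu_j$ from the nearer infinity, because $\int_{|\xi|}^\infty h^2\le Ch(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By (\ref{ndef}), the numbers $(j-1)!\,(\eps/\tc)^j$ decrease for $1\le j\le n$. Their sum is therefore at most $\eps/\tc+n(\eps/\tc)^2\le C\eps$. With Proposition~\ref{late} this proves (\ref{close}), so Proposition~\ref{evol} applies.

We measure errors against $\Lambda(\xi)=\eps^{-1/2}h(\xi/\sqrt\eps)$, whose integral does not depend on $\eps$. Since $\nu\le1/2$, and since $(\tc/d)^{n+1}\le\e^{-c\min\{\xi^2,1\}/\eps}$, we have
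\begin{equation}\label{Lam}
\sqrt\eps\,h\le\Lambda,\qquad\eps^{-1/2}\,h\,(\tc/d)^{n+1}\le C\Lambda .
\end{equation}
Stirling's formula gives $n!\,(\eps/\tc)^n=\sqrt{2\pi\tc/\eps}\;\e^{-\tc/\eps}(1+\Or(\eps))$. Inserting this and (\ref{Lam}) into (\ref{lateeq}), we find
\begin{equation}\label{coupling}
\e^{\tc/\eps}(\I\eps)^nu_{n+1}\,\e^{-\I\xi/\eps}
=\frac\kappa{\sqrt{2\pi\eps\tc}}\,(Y_+-Y_-)+\Or(\eps^\mu\Lambda),
\end{equation}
where
\[
Y_\pm=(1\mp\I\xi/\tc)^{-n-1}\e^{-\I\xi/\eps}.
\]

By Bernoulli's inequality, $|Y_\pm|=(1+\xi^2/\tc^2)^{-(n+1)/2}\le C\bk{\xi/\sqrt\eps}^{-5}$. For all real $s$ we have $\log(1-\I s)=-\I s+s^2/2+\Or(|s|^3)$. As $n+1=\tc/\eps+\Or(1)$, it follows that
\[
\log Y_+=-\frac{\xi^2}{2\eps\tc}+\Or\big(|\xi|+|\xi|^3/\eps\big).
\]
Hence (\ref{exp}) gives $Y_+=\e^{-\xi^2/2\eps\tc}+\Or(\eps\Lambda)$. The function $Y_-$ oscillates rapidly and is almost a derivative:
\[
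Y_--\frac{\I\eps}2\,Y_-'=\frac12\Big(1-\frac{\eps(n+1)}{\tc+\I\xi}\Big)Y_-
=\Or\big((\eps+|\xi|)|Y_-|\big)=\Or(\eps\Lambda).
\]

Let $b=\e^{\tc/\eps}\e^{-\I\xi/2\eps}W_2$, a bounded function of $\xi$ with $b(-\infty)=0$. By (\ref{Weq}) and (\ref{coupling}), $|b'|\le C\Lambda+C\eps h|b|$. Thus $\sup|b|\le C+C\eps\sup|b|$, and so $|b|\le C$. Using $\mu\le1/2$ and (\ref{Lam}), we can now write (\ref{Weq}) as
\[
b'=\Big(\kappa\erf\Big(\frac\xi{\sqrt{2\eps\tc}}\Big)-\frac{\I\kappa\sqrt\eps}{2\sqrt{2\pi\tc}}\,Y_-\Big)'+\varrho,
\qquad|\varrho|\le C\eps^\mu\Lambda .
\]
Integrate from $-\infty$ and put $r_\infty=\int_\R\varrho$. Then $|r_\infty|\le C\eps^\mu$, and
\[
\Big|\int_{-\infty}^\xi\varrho-r_\infty1_{\{\xi>0\}}\Big|
\le C\eps^\mu\int_{|\xi|}^\infty\Lambda\le C\eps^\mu\bk{\xi/\sqrt\eps}^{-1/2-\nu}.
\]
The term $\sqrt\eps\,Y_-$ obeys the same final bound, and so does $\e^{\tc/\eps}W_1=\Or(\eps h)$. These three contributions make up $r$. Since $|\xi|\asymp|x-\xr|$, the theorem follows.
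\end{proof}

\begin{thebibliography}{HaJo2}

\bibitem[Be1]{Be1} M.\ V.\ Berry. {\em Waves near Stokes lines}, Proc.\ R.\ Soc.\ Lond.\ A {\bf 427}, 265--280 (1990).

\bibitem[Be2]{Be2} M.\ V.\ Berry. {\em Histories of adiabatic quantum transitions}, Proc.\ R.\ Soc.\ Lond.\ A {\bf 429}, 61--72 (1990).

\bibitem[BeLi]{BeLi} M.\ V.\ Berry and R.\ Lim. {\em Universal transition prefactors derived by superadiabatic renormalization}, J.\ Phys.\ A {\bf 26}, 4737--4747 (1993).

\bibitem[BJT]{BJT} V.\ Betz, A.\ Joye and S.\ Teufel. {\em Emergence of exponentially small reflected waves}, arXiv:0804.3717 (2008). Statements and theorem numbers refer to this preprint.

\bibitem[BeTe1]{BeTe1} V.\ Betz and S.\ Teufel. {\em Precise coupling terms in adiabatic quantum evolution}, Ann.\ Henri Poincar\'e {\bf 6}, 217--246 (2005).

\bibitem[BeTe2]{BeTe2} V.\ Betz and S.\ Teufel. {\em Precise coupling terms in adiabatic quantum evolution: the generic case}, Commun.\ Math.\ Phys.\ {\bf 260}, 481--509 (2005).

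\bibitem[BeTe3]{BeTe3} V.\ Betz and S.\ Teufel. {\em Landau--Zener formulae from adiabatic transition histories}, Lecture Notes in Physics {\bf 690}, 19--32, Springer (2006).

\bibitem[CoKr]{CoKr} O.\ Costin and M.\ D.\ Kruskal. {\em On optimal truncation of divergent series solutions of nonlinear differential systems; Berry smoothing}, arXiv:math/0608410.

\bibitem[HaJo1]{HaJo1} G.\ Hagedorn and A.\ Joye. {\em Time development of exponentially small non-adiabatic transitions}, Commun.\ Math.\ Phys.\ {\bf 250}, 393--413 (2004).

\bibitem[HaJo2]{HaJo2} G.\ Hagedorn and A.\ Joye. {\em Determination of non-adiabatic scattering wave functions in a Born--Oppenheimer model}, Ann.\ Henri Poincar\'e {\bf 6}, 937--990 (2005); erratum, ibid., 1197--1199.

\bibitem[JoMa]{JoMa} A.\ Joye and M.\ Marx. {\em Semiclassical determination of exponentially small intermode transitions for $1+1$ space-time scattering systems}, Comm.\ Pure Appl.\ Math.\ {\bf 60}, 1189--1237 (2007).

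\bibitem[JoPf]{JoPf} A.\ Joye and C.-E.\ Pfister. {\em Semiclassical asymptotics beyond all orders for simple scattering systems}, SIAM J.\ Math.\ Anal.\ {\bf 26}, 944--977 (1995).

\bibitem[PoKh]{PoKh} V.\ L.\ Pokrovskii and I.\ M.\ Khalatnikov. {\em On the problem of above-barrier reflection of high-energy particles}, Sov.\ Phys.\ JETP {\bf 13}, 1207 (1961).

\bibitem[Ra]{Ra} T.\ Ramond. {\em Semiclassical study of quantum scattering on the line}, Commun.\ Math.\ Phys.\ {\bf 177}, 221--254 (1996).

\end{thebibliography}
\end{document}
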